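# The discriminant of a Taft algebra smash product from one triangular matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaddis, Won and Yee used Poisson geometry to compute the discriminant of the smash product of a quantum plane or quantum Weyl algebra with a Taft algebra. We give a short, self-contained proof by linear algebra. The action of $A\#H$ on $A$ maps it to a matrix algebra of the same rank. This map is block triangular with Vandermonde diagonal blocks, and the discriminant is the square of its determinant, up to a scalar.

## 1. The theorem and earlier work

Let $n\ge 2$, and let $\lambda,\mu$ be primitive $n$th roots of unity in a field $k$. In particular, $n\neq0$ in $k$. For $\kappa\in k$ put
$$A=k\langle u,v\rangle/(uv-\mu vu-\kappa).$$
This is the quantum plane if $\kappa=0$ and the quantum Weyl algebra if $\kappa=1$. The monomials $u^iv^j$ form a basis of $A$, and so do the monomials $v^ju^i$.

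The Taft algebra $H=H_n(\lambda)$ is generated by $g,x$ with relations $g^n=1$, $x^n=0$ and $xg=\lambda gx$. It has basis $g^px^l$ with $0\le p,l<n$. An *action* of $H$ on $A$ is a module structure in which $g$ is an algebra automorphism and
$$x(ab)=g(a)x(b)+x(a)b.$$
The action is *linear* if it preserves $V=ku+kv$, and *inner faithful* if no nonzero Hopf ideal annihilates $A$. The fixed ring is $A^H=\{a: g(a)=a,\ x(a)=0\}$. The smash product is
$$S=A\#H=\bigoplus_{0\le p,l<n}Ag^px^l,\qquad ga=g(a)g,\quad xa=g(a)x+x(a).$$

If $S$ has a finite basis $(s_i)$ over a central subalgebra $Z$, its *discriminant* is $d(S/Z)=\det(\operatorname{tr}(s_is_j))$. Here $\operatorname{tr}(s)$ is the regular trace, that is, the trace over $Z$ of left multiplication by $s$. We write $\doteq$ for equality up to a factor in $k^\times$.

**Theorem.** *Suppose that $H$ acts linearly and inner faithfully on $A$. Then $x$ kills exactly one of $u,v$. Name the generators so that $x(u)=0$. Then $A^H=k[u^n,v^n]$ is the center of $A\#H$, and*
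$$d(A\#H/A^H)\doteq u^{2n^4(n-1)}.$$

### Earlier work

For $k$ algebraically closed of characteristic zero, this is the main theorem of Gaddis, Won and Yee [GWY, Theorem 3.11], together with their Corollary 2.15. The naming convention is their Remark 2.5.

Their proof first classifies the actions, using the known automorphism groups of $A$. It then computes the fixed ring, and obtains the center from a general criterion. To find the discriminant, it proceeds as follows.

1. It deforms an auxiliary Ore extension $A[x;\tau,\delta]$ and computes the induced Poisson bracket on a central subalgebra.
2. It classifies the Poisson prime elements, separately for $\kappa=0$ and $\kappa=1$, using Oh's Poisson Ore extensions [Oh].
3. It factors the auxiliary discriminant by the theorem of Nguyen, Trampel and Yakimov [NTY], and finds the exponents by grading and filtration arguments.
4. It adjoins $g$ using [GKM], and specializes to $A\#H$ using [CPWZ].

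I know of no other proof in the literature. Later general tools include reflexive hull discriminants [CGWZ] and Zhu's formula for smash products [Zhu]. Zhu's formula assumes that $H$ is semisimple, so it does not cover Taft algebras.

### What is new

The contribution is the proof. Steps 1–4 are replaced by the determinant of one block triangular matrix. The same determinant gives the fixed ring, the center, primeness and the Azumaya locus, so the center criterion of [GWY] is not needed.

The two families of algebras are treated together, over any field containing a primitive $n$th root of unity. No result from the papers above is used. In particular, the normal form of the action is proved again in Lemma 1.

Two classical ideas underlie the argument. One is the natural map $A\#H\to\operatorname{End}_{A^H}(A)$, familiar from Hopf–Galois theory and known in invariant theory as the Auslander map. The other is that passing to a sublattice multiplies a discriminant by the square of a determinant. Our matrix is an analogue of the matrix $(\sigma_i(z_j))$ of algebraic number theory, which is applied to reflection groups in [GKM, Proposition 4.3].

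## 2. The action

The first lemma recovers the normal form of [GWY, Proposition 2.1].

**Lemma 1.** *After rescaling and possibly interchanging $u,v$, and adjusting $\mu,\kappa$ accordingly,*
$$g(u)=\mu u,\quad g(v)=\lambda\mu v,\quad x(u)=0,\quad x(v)=u,\quad \lambda\mu^2\kappa=\kappa. \tag{1}$$

*Proof.* We have $x(V)\ne0$, since otherwise the Hopf ideal $(x)$ annihilates $A$. As $g$ is diagonalizable, it has an eigenvector $b\in V$ with $a:=x(b)\neq0$. Write $g(b)=\lambda\alpha b$. The relation $xg=\lambda gx$ gives $g(a)=\alpha a$, so $a,b$ is a basis of $V$. Since $x$ is nilpotent and $\dim V=2$, we have $x(a)=0$.

Put $t=u\otimes v-\mu\,v\otimes u$. The kernel of the $H$-linear multiplication map $k\oplus V^{\otimes2}\to A$ is the line spanned by $t-\kappa$. Hence $t$ is an eigenvector of $g$, and the nilpotent operator $x$ kills $t$.

Now $x$ sends $a\otimes a,\ a\otimes b,\ b\otimes a,\ b\otimes b$ respectively to
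$$0,\qquad \alpha\,a\otimes a,\qquad a\otimes a,\qquad a\otimes b+\lambda\alpha\,b\otimes a.$$
Therefore $t=r\,a\otimes a+q(a\otimes b-\alpha\,b\otimes a)$ for some $r,q\in k$. The tensor $t$ has rank two, so $q\ne0$. The two summands have different $g$-eigenvalues, $\alpha^2$ and $\lambda\alpha^2$, so $r=0$.

In the commutative polynomial ring $\operatorname{Sym}V$ we now have $q(1-\alpha)ab=(1-\mu)uv\neq0$. By unique factorization, $a,b$ are multiples of $u,v$ in some order, and then $\alpha=\mu^{\pm1}$. Rename $(a,b,\alpha,\kappa/q)$ as $(u,v,\mu,\kappa)$. The last equation in (1) follows by applying $g$ to $uv-\mu vu=\kappa$. ∎

Rescaling does not affect the theorem, so we assume (1) from now on.

**Lemma 2.** *The polynomial ring $Z=k[u^n,v^n]$ is central in $A$ and contained in $A^H$. Hence it is central in $S$.*

*Proof.* Let $L,R$ be the commuting operators of left and right multiplication by $v$. Then
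$$(R-\mu L)(u)=\kappa,\qquad (R-L)(\kappa)=0.$$
Both factors occur in $R^n-L^n=\prod_{\zeta^n=1}(R-\zeta L)$, so this operator kills $u$. Thus $v^n$ is central. By symmetry, so is $u^n$.

Clearly $g$ fixes $u^n$ and $v^n$, and $x(u^n)=0$. Finally,
$$x(v^n)=\sum_{m=0}^{n-1}(\lambda\mu L)^mR^{n-1-m}(u)=\Bigg(\prod_{\zeta^n=1,\ \zeta\ne\lambda\mu}(R-\zeta L)\Bigg)(u).$$
The product contains $R-\mu L$. If $\kappa\neq0$, then $\lambda\mu=\mu^{-1}\ne1$, so it also contains $R-L$. In either case $x(v^n)=0$. ∎

**Lemma 3.** *For $i\geq0$ and $0\le j<n$, there is $c_{ij}\in k^\times$ such that*
$$x^j(u^iv^j)=c_{ij}u^{i+j},\qquad x^l(u^iv^j)=0\quad\text{for } l>j.$$

*Proof.* We use induction on $j$. The case $j=0$ holds because $x(u^i)=0$. The defining relation gives $v^mu\in\mu^{-m}uv^m+kv^{m-1}$ for $m\geq1$. So for $j\ge1$,
$$
\begin{aligned}
x(u^iv^j)&=\mu^iu^i\sum_{m=0}^{j-1}(\lambda\mu)^mv^muv^{j-1-m}\\
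&\in\ \mu^i\,\frac{1-\lambda^j}{1-\lambda}\,u^{i+1}v^{j-1}+k\,u^iv^{j-2},
\end{aligned}
$$
where the last term is absent if $j=1$. The first coefficient is nonzero because $0<j<n$. By induction, $x^{j-1}$ kills the last term and sends the first to a nonzero multiple of $u^{i+j}$. One more application of $x$ gives zero. ∎

## 3. Proof of the theorem

Put $N=n^2$. By Lemma 2, $A$ is a free $Z$-module with basis $u^iv^j$ for $0\le i,j<n$, and $H$ acts $Z$-linearly. We therefore have a homomorphism of $Z$-algebras
$$\rho:S\longrightarrow E:=\operatorname{End}_Z(A)\cong M_N(Z),\qquad \rho(ah)(b)=a\,h(b).$$
Both $S$ and $E$ are free of rank $n^4$ over $Z$. Thus $\rho$, as a $Z$-linear map, has a determinant, well defined up to $Z^\times=k^\times$.

### Step 1. The determinant of $\rho$

Identify $S$ with $A^N$ by taking the coefficients of the elements $g^px^l$. Identify $E$ with $A^N$ by evaluating at the elements $u^iv^j$. Then $\rho$ is right multiplication of row vectors by the matrix
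$$W=\big(g^px^l(u^iv^j)\big)_{(p,l),(i,j)}.$$

Group the rows by $l$ and the columns by $j$. By Lemma 3, the blocks with $l>j$ vanish. The diagonal block $l=j$ has $(p,i)$ entry
$$(\mu^{i+j})^p\cdot c_{ij}u^{i+j}.$$
This block is a scalar Vandermonde matrix times the diagonal matrix $\operatorname{diag}(c_{ij}u^{i+j})_i$. The Vandermonde matrix is invertible over $k$, because the $n$ elements $\mu^{i+j}$ with $0\le i<n$ are distinct.

Let $\delta$ be the determinant over $Z$ of right multiplication by $u$ on $A$. Taking determinants over $Z$ block by block gives
$$\det\rho\doteq\prod_{0\le i,j<n}\delta^{\,i+j}=\delta^{\,n^2(n-1)}.$$
In the $Z$-basis $v^ju^i$, right multiplication by $u$ consists of $n$ cyclic blocks, each of determinant $\pm u^n$. Hence $\delta\doteq u^{n^2}$, and
$$\det\rho\doteq u^{n^4(n-1)}. \tag{2}$$
In particular, $\rho$ is injective and induces an isomorphism
$$S[u^{-n}]\cong M_N(Z[u^{-n}]). \tag{3}$$

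### Step 2. The fixed ring and the center

By (3), an element of $E$ that commutes with $\rho(S)$ commutes with all matrices. It is therefore multiplication by an element of $Z$.

If $a\in A^H$, then right multiplication by $a$ commutes with $\rho(S)$. Evaluating it at $1$ gives $a\in Z$. If $s$ is central in $S$, then $\rho(s)\in Z$, so $s\in Z$ by injectivity. Together with Lemma 2, this shows that $A^H$ and the center of $S$ both equal $Z$.

### Step 3. The discriminant

The regular trace of $M_N(Z)$ is $N$ times the matrix trace. Its Gram matrix $G$ in the basis of matrix units is thus $N$ times a permutation matrix, so $\det G\in k^\times$.

Regular traces are preserved by localization and by isomorphisms. By (3), $\rho$ therefore preserves the regular trace. Let $P$ be the matrix of $\rho$ with respect to a $Z$-basis of $S$ and the matrix units of $E$. The Gram matrix of $S$ is then $P^{\mathsf T}GP$, and (2) gives
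$$d(S/A^H)=\det G\cdot(\det P)^2\doteq u^{2n^4(n-1)}.\qquad ∎$$

**Example.** For $n=2$, equation (1) forces $\kappa=0$. With rows $1,g,x,gx$ and columns $1,u,v,uv$,
$$W=\begin{pmatrix}1&u&v&uv\\ 1&-u&v&-uv\\ 0&0&u&-u^2\\ 0&0&-u&-u^2\end{pmatrix}.$$
Here $\delta=u^4$, so $\det\rho\doteq\delta^{0+1+1+2}=u^{16}$ and the discriminant is $u^{32}$.

## 4. Primeness and the Azumaya locus

In [GWY, Lemma 2.7 and Corollary 3.12], primeness is deduced from a theorem of Bergen, and the Azumaya locus from a theorem of Brown and Yakimov. Both follow directly from (2).

**Corollary.** *The algebra $S$ is prime. For a maximal ideal $\mathfrak m$ of $Z$, the fiber $S/\mathfrak mS$ is isomorphic to $M_{n^2}(Z/\mathfrak m)$ if $u^n\notin\mathfrak m$, and is not simple if $u^n\in\mathfrak m$. Thus the Azumaya locus is the complement of the zero set of $u^n$.*

*Proof.* The algebra $S$ is free over $Z$, and its central localization (3) is prime. Hence $S$ is prime.

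Modulo $\mathfrak m$, the map $\rho$ is a unital homomorphism $S/\mathfrak mS\to M_{n^2}(Z/\mathfrak m)$ between algebras of the same finite dimension. By (2), it is bijective exactly when $u^n\notin\mathfrak m$. Otherwise its kernel is a nonzero proper ideal. ∎
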